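\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bb}{\langle b\rangle}

\title{Expanding maps and a variance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform bounds of Magee, Oh and Winter \cite{MOW} for congruence transfer operators. At large imaginary part, the construction of Dolgopyat operators is replaced by one inequality, which bounds an iterate of the transfer operator by the variance of the terms being averaged. At small imaginary part, one application of the mixing hypothesis suffices. Combined with the expansion theorem of Bourgain and Varj\'u, the variance argument also removes that hypothesis and the polynomial loss in the modulus.
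\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $I$ be the union of $k\ge 2$ pairwise disjoint compact intervals $I_1,\dots,I_k$ of positive length, and let $T:I\to\R$ be of class $C^2$. The assumptions on $T$ are those of \cite{NAUD} and \cite{MOW}.
\begin{description}
\item[Expansion] For some $\gamma>1$ and $D\ge1$, the bound $|(T^n)'|\ge D^{-1}\gamma^n$ holds wherever $T^n$ is defined.
\item[Markov property] Each $T(I_i)$ either contains or misses each $I_j$.\footnote{The wording in \cite{MOW} lets $T(I_i)$ meet $I_j$ in an endpoint alone. That case is implicitly excluded there, since the transfer operator would not preserve $C^1(I)$.} We put $A_{ij}=1$ in the first case and $A_{ij}=0$ in the second.
\item[Primitivity] Some power $A^{p_0}$ has only positive entries.
\end{description}
Write $K=\bigcap_{n\ge0}T^{-n}(I)$. Fix a real function $\tau\in C^1(I)$ which is eventually positive, that is, one of whose Birkhoff sums is positive. The pressure $P(-s\tau)$ then vanishes at exactly one point $s=s_0>0$.

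Let $g_1,\dots,g_k\in\SL_2(\Z)$ be free generators of a semigroup $\Gamma$. Put $\Gamma_q=\SL_2(\Z/q\Z)$. Let $\pi$ be the right regular representation on $\CC^{\Gamma_q}$, viewed also as a representation of $\SL_2(\Z)$, and let $\CC^{\Gamma_q}\ominus1$ be the space of vectors orthogonal to the constants. We write $|\cdot|$ for the Euclidean norm and give $C^1(I;\CC^{\Gamma_q})$ the norm $\|f\|_{C^1}=\|f\|_\infty+\|f'\|_\infty$. For $s=a+ib$ the congruence transfer operator on this space is
\[
\LL_{s,q}f(x)=\sum_{j=1}^k\ \sum_{y\in I_j,\ Ty=x}e^{-s\tau(y)}\,\pi(g_j)f(y).
\]

Two hypotheses enter: Naud's non local integrability (NLI) for $\tau$, and a mixing property (MIX) for $\Gamma$ along a set $\Q$ of moduli. They are recalled in Definitions \ref{NLI} and \ref{MIX}. Our purpose is to reprove \cite[Theorem 1.1]{MOW}.

\begin{thm}[Magee--Oh--Winter]\label{main}
Suppose that $\tau$ satisfies (NLI) and that $\Gamma$ satisfies (MIX) for $\Q$. Then there is an integer $Q_0$, and for each $\eta>0$ there are $\epsilon,b_0,C,C_\eta>0$ and $\rho_0,\rho_\eta\in(0,1)$, for which the following bounds hold whenever $|a-s_0|<\epsilon$, $q\in\Q$ and $m\ge0$.
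\begin{enumerate}
\item\label{small} If $|b|\le b_0$, $(q,Q_0)=1$ and $f\in C^1(I;\CC^{\Gamma_q}\ominus1)$, then
\[
\|\LL_{s,q}^mf\|_{C^1}\le Cq^C\rho_0^m\|f\|_{C^1}.
\]
\item\label{large} If $|b|>b_0$, then
\[
\|\LL_{s,q}^m\|_{C^1}\le C_\eta|b|^{1+\eta}\rho_\eta^m.
\]
\end{enumerate}
\end{thm}

The last step of the proof in \cite{MOW} applies (MIX) to the divisors of $q$. Thus $\Q$ is tacitly closed under taking divisors, as are both of the sets considered there (all integers, and the square free ones). Sections \ref{seclarge}--\ref{secsmall} prove Theorem \ref{main} with the same convention and with $b_0=1$. The only result they quote is the Ruelle--Perron--Frobenius theorem.

Section \ref{secmodular} is a supplement. It uses the expansion theorem of Bourgain and Varj\'u \cite{BV} in place of (MIX) and proves the next statement. In particular Theorem \ref{main} holds for every set $\Q$, closed under divisors or not.

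\begin{thm}\label{uncond}
Part \eqref{small} of Theorem \ref{main} holds, with $b_0=1$, for all $q$ coprime to a suitable $Q_0$, without assuming (MIX), and with $C$ in place of $Cq^C$.
\end{thm}

Part \eqref{large} is the harder half of Theorem \ref{main}. For $q=1$ it is due to Naud \cite{NAUD}, who used the method of Dolgopyat \cite{DOLG}. Oh and Winter \cite{OW} saw that a locally constant unitary twist does not disturb that method. The proof in \cite{MOW}, retained in the published version \cite{MOW2}, dominates the iterates of $f$ by functions in a cone. The majorants are produced by Dolgopyat operators, which are built from a triadic partition, cutoff functions and dense index sets. Their $L^2$ contraction is quoted from \cite{NAUD}, and domination is checked by a case analysis of sizes and angles. This scheme is still in use; see for instance \cite{BKS,SARKAR}. None of these steps occurs below.

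Other routes are known in special settings. For Schottky groups, Magee and Naud \cite{MN} deduce a uniform estimate at large $|b|$ from the Fourier decay theorem of Bourgain and Dyatlov \cite{BD}, which rests on discretized sum-product estimates. For smooth reference measures there are arguments by transversality and Fourier analysis \cite{TSUJII,CF}. The closest precedent for our argument is the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}. They avoid Dolgopyat operators by using the variance identity in Hilbert space, together with $L^2$ norms of local suprema, and we take both devices from them. Their argument is an induction on scales for an oscillatory integral operator between Ahlfors--David regular sets. What is new here, as far as we know, is the single scale inequality for the transfer operator in Lemma \ref{variance}, and its proof.

Our proof of part \eqref{small} from (MIX) is a shortened form of the decoupling argument of Bourgain, Gamburd and Sarnak \cite{BGS} used in \cite{MOW}. The saving is that derivatives need no separate treatment. The use of \cite{BV} to bypass (MIX) is due to Bourgain, Kontorovich and Magee \cite{BKM}; it gives part \eqref{small}, with the factor $q^C$, for Schottky and continued fraction semigroups \cite{MOW2}. Extracting almost invariant vectors from a twisted transfer operator by convexity, as we do in Section \ref{secmodular}, has precedents in \cite[Appendix A]{CDS} and \cite{SOARES}.

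\subsection{Ideas of proof}
After normalization, the $n$th iterate of the transfer operator is an average over inverse branches $\alpha$,
\[
F(x)=\sum_\alpha p_\alpha(x)\,e^{-ib\tau_\alpha(x)}U_\alpha f(\alpha x),\qquad \sum_\alpha p_\alpha=1,
\]
where the $U_\alpha$ are constant unitary matrices. The loss $\|f\|_2^2-\|F\|_2^2$ is exactly the integral of the variance of the terms. Suppose that it is small. Then $U_\alpha f(\alpha x)$ is close to $e^{ib\tau_\alpha(x)}F(x)$ for most $\alpha$. The former barely changes when $x$ moves to a point $y$ at distance about $1/|b|$, because $\alpha$ contracts. Hence
\[
e^{ib(\tau_\alpha(x)-\tau_\alpha(y))}F(x)\approx F(y)\qquad\text{for most }\alpha .
\]
Both $f$ and the twist have dropped out. By (NLI) the phase on the left varies with $\alpha$, while the right side does not, so $F$ is small.

It matters that we use all branches, and not two chosen ones. The spread of the phases is then bounded below independently of $n$, whereas the error from moving $x$ is $O(\gamma^{-n})$. So $n$ can be chosen last, and an ordinary Lasota--Yorke argument with two seminorms finishes the proof.

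\section{Spectral bounds at large imaginary part}\label{seclarge}

From now on $|a-s_0|\le1$. Constants, including those implied by $\ll$, $\asymp$ and $O$, may depend on $T$, $\tau$, the $g_j$ and the data in (MIX). They never depend on $a$, $b$, $q$, the function $f$, or a variable number of iterations.

\begin{prop}\label{largeprop}
Under (NLI), part \eqref{large} of Theorem \ref{main} holds with $b_0=1$ for every $q\ge1$.
\end{prop}

In this section we reduce the proposition to Lemma \ref{variance}, which is proved in Section \ref{secvariance}.

\subsection{Branches and normalization}
Let $T_i=T|_{I_i}$. A \emph{branch of order $n\ge0$} on $I_j$ is a map
\[
\alpha=T_{i_1}^{-1}\circ\dots\circ T_{i_n}^{-1}:I_j\to I,\qquad A_{i_1i_2}=\dots=A_{i_nj}=1,
\]
and its image is a \emph{cylinder}. Any two cylinders are nested or disjoint. By primitivity, each $I_j$ is mapped into each $I_i$ by some branch of order $p_0$. Put
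\[
\tau_\alpha=\sum_{i=0}^{n-1}\tau\circ T^i\circ\alpha,\qquad g_\alpha=g_{i_n}\cdots g_{i_1},\qquad U_\alpha=\pi(g_\alpha).
\]
We have $|\alpha'|\le D\gamma^{-n}$. Summing a geometric series, we see that $\sum_{i<n}\phi\circ T^i\circ\alpha$ has derivative $O(\|\phi'\|_\infty)$ for any $\phi\in C^1(I)$. The choices $\phi=\tau$ and $\phi=\log|T'|$ give, for a constant $C_0\ge1$,
\begin{equation}\label{distortion}
|\tau_\alpha'|\le C_0,\qquad |\alpha'(x)|\asymp|\alpha'(y)|\quad(x,y\in I_j).
\end{equation}

We use the following classical theorem; see \cite{PP}, and \cite{NAUD} for the version on $C^1(I)$.

\begin{thm}[Ruelle--Perron--Frobenius]
For real $a$, the number $\lambda_a=e^{P(-a\tau)}$ is a simple isolated eigenvalue of $\LL_{a,1}$ on $C^1(I)$, with an eigenfunction $h_a>0$. There is a probability measure $m_a$ on $K$ with $\LL_{a,1}^*m_a=\lambda_am_a$.
\end{thm}

Normalize $h_a$ so that $\nu=h_am_a$ is a probability measure. As the eigenvalue is simple and isolated, $\lambda_a$ and $h_a\in C^1(I)$ depend continuously on $a$. Hence $\|\log h_a\|_{C^1}\ll1$, and $\lambda_a\to1$ as $a\to s_0$. Define
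\[
Lf=\frac{\LL_{s,q}(h_af)}{\lambda_ah_a},\qquad M\phi=\frac{\LL_{a,1}(h_a\phi)}{\lambda_ah_a},\qquad p_\alpha=\frac{e^{-a\tau_\alpha}\,h_a\circ\alpha}{\lambda_a^nh_a}.
\]
Then, summing over the branches of order $n$ defined at $x$,
\begin{equation}\label{iterate}
L^nf(x)=\sum_\alpha p_\alpha(x)e^{-ib\tau_\alpha(x)}U_\alpha f(\alpha x),\qquad M^n\phi(x)=\sum_\alpha p_\alpha(x)\phi(\alpha x).
\end{equation}
We have $\sum_\alpha p_\alpha=1$ and $\int M\phi\,d\nu=\int\phi\,d\nu$. So $M$ does not increase the norm $\|\cdot\|_2$ of $L^2(\nu)$. For any $\pi$-invariant subspace $H\subset\CC^{\Gamma_q}$, the operator norms on $C^1(I;H)$ satisfy
\begin{equation}\label{unnormalize}
\|\LL_{s,q}^m\|_{C^1}\ll\lambda_a^m\|L^m\|_{C^1}.
\end{equation}
It is therefore enough to prove each of our bounds for $L$. Indeed a rate $\rho<1$ for $L$ gives the rate $\rho^{1/2}$ for $\LL_{s,q}$, once $\epsilon$ is so small that $\lambda_a\le\rho^{-1/2}$ for $|a-s_0|<\epsilon$.

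Branches compose according to the rules
\[
\tau_{\alpha\beta}=\tau_\alpha\circ\beta+\tau_\beta,\qquad p_{\alpha\beta}=(p_\alpha\circ\beta)\,p_\beta,\qquad U_{\alpha\beta}=U_\beta U_\alpha .
\]
For branches of bounded order we have $p_\alpha\gg1$. For all branches, \eqref{distortion} gives
\begin{equation}\label{weights}
|p_\alpha'|\ll p_\alpha,\qquad p_\alpha(x)\asymp p_\alpha(y)\quad(x,y\in I_j).
\end{equation}
Finally $M^{p_0}1_{I_j}\gg1$, and $M^n1_{\alpha(E)}=p_\alpha1_E$ for an interval $E\subset I_j$. Integrating,
\begin{equation}\label{gibbs}
\nu(I_j)\gg1,\qquad\nu(\alpha(E))=\int_Ep_\alpha\,d\nu .
\end{equation}

\subsection{Reduction to a variance inequality}
Set
\[
\bb=\max(1,|b|),\qquad r=\frac1{C_0\bb},\qquad\|f\|_{(b)}=\|f\|_\infty+\bb^{-1}\|f'\|_\infty .
\]
Let $\ell\ge0$ be the least integer with $D\gamma^{-\ell}\max_j|I_j|\le r$. Then $\ell\ll1+\log\bb$, and branches of order at least $\ell$ have images of length at most $r$. Let $\J$ be the family of maximal cylinders of length at most $r$. It is a finite disjoint cover of $K$, and each cylinder of length at most $r$ lies in one of its members. We measure the derivative of $f$ by the step function
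\[
f^*(x)=\bb^{-1}\sup_J|f'|\qquad(x\in J\in\J),
\]
extended by zero. Suppose that a branch $\alpha$ of order $n$ maps an interval $E$ into a member of $\J$. Then for $x,y\in E$,
\begin{equation}\label{oscillation}
|f'(\alpha y)|\le\bb f^*(\alpha x),\qquad|f(\alpha y)-f(\alpha x)|\ll\gamma^{-n}\bb|E|\,f^*(\alpha x).
\end{equation}
This applies to $E\in\J$ when $\gamma^n\ge D$, and to $E=I_j$ when $n\ge\ell$.

Here is the main estimate of the paper.

\begin{lemma}[Variance inequality]\label{variance}
Assume (NLI). There are constants $C_1$ and $n_0$ such that for $|b|\ge1$, $n\ge n_0$ and $f\in C^1(I;\CC^{\Gamma_q})$,
\begin{equation}\label{VI}
\|L^nf\|_2^2\le C_1\Big(\|f\|_2^2-\|L^nf\|_2^2+\gamma^{-2n}\|f^*\|_2^2\Big).
\end{equation}
\end{lemma}

We combine it with bounds of Lasota--Yorke type, which involve no cancellation.

\begin{lemma}[A priori bounds]\label{apriori}
For all $b\in\R$ and $f\in C^1(I;\CC^{\Gamma_q})$,
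\begin{align}
\|L^nf\|_{(b)}&\ll\|f\|_\infty+\gamma^{-n}\|f\|_{(b)}&&(n\ge0),\label{LYsup}\\
\|(L^nf)^*\|_2&\ll\|f\|_2+\gamma^{-n}\|f^*\|_2&&(\gamma^n\ge D),\label{LYtwo}\\
\|L^\ell f\|_{(b)}&\ll\|f\|_2+\|f^*\|_2.\label{return}
\end{align}
\end{lemma}

\begin{proof}
Differentiate \eqref{iterate}. Since $U_\alpha$ is constant and unitary, \eqref{distortion} and \eqref{weights} give
\[
|L^nf|+\bb^{-1}|(L^nf)'|\ll M^n|f|+\gamma^{-n}\bb^{-1}M^n|f'|,
\]
which proves \eqref{LYsup}. In either of the two cases listed after \eqref{oscillation}, evaluate this at $y\in E$ and use \eqref{oscillation} and $p_\alpha(y)\ll p_\alpha(x)$. For every $x\in E$ we get
\[
\sup_E\big(|L^nf|+\bb^{-1}|(L^nf)'|\big)\ll M^n|f|(x)+\gamma^{-n}(1+\bb|E|)\,M^nf^*(x).
\]
For \eqref{LYtwo}, let $E$ be the member of $\J$ containing $x$, so that $\bb|E|\le1$, and take $L^2(\nu)$ norms. For \eqref{return}, let $E=I_j$ and $n=\ell$, so that $\gamma^{-n}\bb|E|\le1$. Then integrate over $x\in I_j$ and use $\nu(I_j)\gg1$.
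\end{proof}

\begin{lemma}[Iteration]\label{iteration}
Let $b\in\R$ and let $H\subset\CC^{\Gamma_q}$ be $\pi$-invariant. Suppose that \eqref{VI} holds for all $n\ge n_0$ and $f\in C^1(I;H)$. Then
\[
\|L^mf\|_{(b)}\le C\bb^C\rho^m\|f\|_{(b)}\qquad(m\ge0,\ f\in C^1(I;H)),
\]
where $C>0$ and $\rho<1$ depend only on $C_1$, $n_0$, $T$ and $\tau$.
\end{lemma}

\begin{proof}
Put $\kappa=(C_1/(1+C_1))^{1/2}<1$. For large $n$, \eqref{VI} and \eqref{LYtwo} give
\[
\|L^nf\|_2\le\kappa\|f\|_2+\gamma^{-n}\|f^*\|_2,\qquad\|(L^nf)^*\|_2\le C_2\big(\|f\|_2+\gamma^{-n}\|f^*\|_2\big),
\]
where $C_2\ge1$ does not depend on $n$. Let
\[
\theta=\frac{1+\kappa}2,\qquad t=\frac{1-\kappa}{2C_2},\qquad N(f)=\|f\|_2+t\|f^*\|_2\le\|f\|_{(b)}.
\]
Then $N(L^nf)\le\theta\|f\|_2+2\gamma^{-n}\|f^*\|_2$. Now fix $n$ so large that also $2\gamma^{-n}\le\theta t$. This gives $N(L^nf)\le\theta N(f)$.

If $m=\ell+jn+i$ with $j\ge0$ and $0\le i<n$, then by \eqref{return} and \eqref{LYsup},
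\[
\|L^mf\|_{(b)}\ll N(L^{jn+i}f)\le\theta^jN(L^if)\ll\theta^j\|f\|_{(b)}.
\]
So $\|L^mf\|_{(b)}\ll\rho^{m-\ell}\|f\|_{(b)}$ with $\rho=\theta^{1/n}$. For $m<\ell$ the same bound follows from \eqref{LYsup}. Lastly $\rho^{-\ell}\ll\bb^C$, because $\ell\ll1+\log\bb$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{largeprop}, given Lemma \ref{variance}]
Let $|b|\ge1$. We may assume $\eta\le C$. By \eqref{LYsup} and Lemma \ref{iteration},
\[
\|L^m\|_{(b)}\ll\min(1,|b|^C\rho^m)\le(|b|^C\rho^m)^{\eta/C}=|b|^\eta\rho^{\eta m/C}.
\]
Since $\|f\|_{(b)}\le\|f\|_{C^1}\le|b|\,\|f\|_{(b)}$, passing to the $C^1$ norm costs a factor $|b|$. Now apply \eqref{unnormalize}.
\end{proof}

\section{Proof of the variance inequality}\label{secvariance}

We need two lower bounds. One says that the phases are spread out as the branch varies. The other says that $\nu$ is spread out in each member of $\J$.

\subsection{Non local integrability and the spread of the phases}
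A \emph{past} of $I_j$ is a sequence $\xi=(\xi_0,\xi_{-1},\dots)$ for which $\xi^N=T^{-1}_{\xi_{-N+1}}\circ\dots\circ T^{-1}_{\xi_0}$ is a branch on $I_j$ for every $N$. If $\beta$ has order $N$ and $\alpha\beta$ is defined, then by \eqref{distortion}
\begin{equation}\label{tail}
|\tau_{\alpha\beta}'-\tau_\beta'|=|(\tau_\alpha\circ\beta)'|\le C_0D\gamma^{-N}.
\end{equation}
Hence $\Delta_\xi(u,v)=\lim_N(\tau_{\xi^N}(u)-\tau_{\xi^N}(v))$ exists on $I_j\times I_j$, and $\partial_u\Delta_\xi$ is the uniform limit of the continuous functions $\tau_{\xi^N}'(u)$.

\begin{dfn}[Property (NLI)]\label{NLI}
The function $\tau$ satisfies (NLI) if some $I_{j_0}$ has pasts $\xi,\zeta$ and points $u_0,v_0\in K\cap I_{j_0}$ with $\partial_u(\Delta_\xi-\Delta_\zeta)(u_0,v_0)\ne0$.
\end{dfn}

\begin{lemma}\label{phases}
Assume (NLI). There is a constant $n_1$ such that for $n\ge n_1$, points $x,y$ in the same member of $\J$, and vectors $v,w\in\CC^{\Gamma_q}$,
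\[
\sum_\alpha p_\alpha(x)\,\big|e^{ib(\tau_\alpha(x)-\tau_\alpha(y))}v-w\big|^2\gg b^2|x-y|^2|v|^2,
\]
the sum being over the branches of order $n$ at $x$.
\end{lemma}

\begin{proof}
We first choose two branches on each $I_j$, as in \cite[Proposition 5.5]{NAUD}. The point $u_0\in K$ lies in arbitrarily short cylinders. So there are $\delta>0$ and a cylinder $Z\subset I_{j_0}$ on which $|\partial_u(\Delta_\xi-\Delta_\zeta)|\ge2\delta$. By \eqref{tail} we can fix $N$ such that
\[
|\tau'_{\alpha\xi^N}-\tau'_{\tilde\alpha\zeta^N}|\ge\delta\quad\text{on }Z
\]
for all branches $\alpha,\tilde\alpha$ for which the compositions are defined. By primitivity we can fix, for each $j$, a branch $\psi$ that maps $I_j$ into $Z$. Put $\beta_1=\xi^N\psi$ and $\beta_2=\zeta^N\psi$. Let $n_1$ be the largest order of these $2k$ branches.

Let $x,y\in I_j$ be as in the statement and let $n\ge n_1$. For $i=1,2$ let $\mathcal A_i$ be the set of branches of order $n$ of the form $\alpha\beta_i$. Its total weight at $x$ is $p_{\beta_i}(x)\gg1$, whatever $n$ is. If $\alpha_1\in\mathcal A_1$ and $\alpha_2\in\mathcal A_2$, then the term $\tau_\psi$ cancels in $\tau_{\alpha_1}-\tau_{\alpha_2}$, and so
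\[
|\tau_{\alpha_1}'-\tau_{\alpha_2}'|\ge\delta\min|\psi'|\gg1\quad\text{on }I_j.
\]
The angles $\vartheta_\alpha=b(\tau_\alpha(x)-\tau_\alpha(y))$ lie in $[-1,1]$, because $|x-y|\le r$. By the mean value theorem,
\[
|e^{i\vartheta_{\alpha_1}}v-e^{i\vartheta_{\alpha_2}}v|\ge\tfrac12|\vartheta_{\alpha_1}-\vartheta_{\alpha_2}|\,|v|\gg|b|\,|x-y|\,|v|.
\]
Thus the two sets $\{e^{i\vartheta_\alpha}v:\alpha\in\mathcal A_i\}$ are at distance $\gg|b|\,|x-y|\,|v|$ from each other. The vector $w$ is at least half that distance from one of them, and we sum over the corresponding $\mathcal A_i$.
\end{proof}

\subsection{The spread of the measure}

\begin{lemma}\label{spread}
For $J\in\J$ and $x\in J$ we have $\int_J|x-y|^2\,d\nu(y)\gg r^2\nu(J)$.
\end{lemma}

\begin{proof}
Write $J=\alpha(I_j)$ with $\alpha$ of least possible order. We claim that $|J|\gg r$. This is clear for order $0$, as $r\le1$. Otherwise $\alpha=\tilde\alpha T_i^{-1}$. The cylinder $\tilde\alpha(I_i)$ strictly contains $J$, so it is longer than $r$, and $|J|\gg|\tilde\alpha(I_i)|$ by \eqref{distortion}.

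Fix branches of order $p_0$ mapping $I_1$ and $I_2$ into $I_j$. Their images $E_1,E_2$ are disjoint compact intervals, and $\nu(E_i)\gg1$ by \eqref{gibbs}. By \eqref{distortion}, the subintervals $\alpha(E_1)$ and $\alpha(E_2)$ of $J$ are at distance $\gg|J|$ from each other. By \eqref{weights} and \eqref{gibbs}, each has measure $\gg\nu(J)$. One of the two is at distance $\gg r$ from $x$.
\end{proof}

\subsection{Proof of Lemma \ref{variance}}
For any $b$ and $n$, put
\[
F=L^nf,\qquad e_\alpha=e^{-ib\tau_\alpha}U_\alpha(f\circ\alpha)-F,\qquad V=\sum_\alpha p_\alpha|e_\alpha|^2,
\]
where $\alpha$ runs over the branches of order $n$. By \eqref{iterate}, $F$ is a mean and $V$ is the corresponding variance. Hence $V=M^n(|f|^2)-|F|^2$, and
\begin{equation}\label{loss}
\int V\,d\nu=\|f\|_2^2-\|F\|_2^2.
\end{equation}
The definition of $e_\alpha$ can be rewritten as
\begin{equation}\label{solve}
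U_\alpha f(\alpha x)=e^{ib\tau_\alpha(x)}\big(F(x)+e_\alpha(x)\big).
\end{equation}

Now let $|b|\ge1$, $n\ge n_1$ and $\gamma^n\ge D$, and take $x,y\in J\in\J$. Subtract \eqref{solve} at $y$ from \eqref{solve} at $x$. Since $U_\alpha$ is unitary, \eqref{oscillation} gives
\[
\big|e^{ib(\tau_\alpha(x)-\tau_\alpha(y))}F(x)-F(y)\big|\ll|e_\alpha(x)|+|e_\alpha(y)|+\gamma^{-n}f^*(\alpha x).
\]
Square this, multiply by $p_\alpha(x)\asymp p_\alpha(y)$, and sum over $\alpha$. By Lemma \ref{phases},
\[
b^2|x-y|^2|F(x)|^2\ll V(x)+V(y)+\gamma^{-2n}M^n\big[(f^*)^2\big](x).
\]
Average over $y\in J$. As $|b|r=1/C_0$, Lemma \ref{spread} yields
\[
|F(x)|^2\ll V(x)+\frac1{\nu(J)}\int_JV\,d\nu+\gamma^{-2n}M^n\big[(f^*)^2\big](x).
\]
Integrate over $x\in J$ and sum over $J\in\J$. We obtain $\|F\|_2^2\ll\int V\,d\nu+\gamma^{-2n}\|f^*\|_2^2$, which by \eqref{loss} is \eqref{VI}. \qed

\section{Spectral bounds at small imaginary part}\label{secsmall}

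In this section and the next $|b|\le1$, so that $\|\cdot\|_{(b)}=\|\cdot\|_{C^1}$.

\subsection{The mixing hypothesis}
The \emph{new subspace} $E_q\subset\CC^{\Gamma_q}$ is the orthogonal complement of the functions lifted from the groups $\Gamma_d$, where $d$ runs over the proper divisors of $q$. Let $\omega_q^{(R)}(g)$ be the number of words of length $R$ in $g_1,\dots,g_k$ that reduce to $g\in\Gamma_q$.

\begin{dfn}[Property (MIX)]\label{MIX}
The semigroup $\Gamma$ satisfies (MIX) for $\Q$ if to each $c_1>0$ there correspond $c_2,c_3,c_4,q_0>0$ with the following property. Let $q\in\Q$ exceed $q_0$, put $R=\lceil c_2\log q\rceil$, and let $\mu$ be a complex measure on $\Gamma_q$ with
\begin{equation}\label{mixhyp}
\|\mu\|_1<B,\qquad|\mu|\le Bq^{-c_1c_2}\omega_q^{(R)}.
\end{equation}
Then $|\mu\star v|\le c_4Bq^{-c_3}|v|$ for all $v\in E_q$.
\end{dfn}

The isometry $v(g)\mapsto v(g^{-1})$ preserves $E_q$ and conjugates $v\mapsto\mu\star v$ to $\pi(\mu)=\sum_g\mu(g)\pi(g)$. So the same bound holds for $\pi(\mu)$ on $E_q$.

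\begin{lemma}\label{newspace}
Assume (MIX) for $\Q$. There are an integer $q_1$ and constants $C>0$, $\rho<1$ such that $\|L^m\|_{C^1}\ll q^C\rho^m$ on $C^1(I;E_q)$, for all $m\ge0$ and all $q\in\Q$ with $q>q_1$.
\end{lemma}

\begin{proof}
At each point there are at least two branches of order $p_0$, all of weight $\gg1$. So each of these weights is bounded away from $1$. By the composition rule there is a constant $c_1>0$ with $p_\beta\ll e^{-c_1n}$ for every branch $\beta$ of order $n$. Apply (MIX) with this $c_1$, and let $R=\lceil c_2\log q\rceil$. Branches of order $R$ then satisfy $p_\beta\ll q^{-c_1c_2}$.

Let $f\in C^1(I;E_q)$ and $x\in I$, and choose a point $x_i$ in each $I_i$. A branch of order $2R$ at $x$ factors as $\alpha\beta$, where both factors have order $R$, and $\alpha$ is defined on the interval $I_i$ containing $\beta x$. Replacing $f(\alpha\beta x)$ by $f(\alpha x_i)$ in \eqref{iterate} gives
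\[
L^{2R}f(x)=\sum_{i=1}^k\ \sum_{\alpha\text{ on }I_i}\pi(\mu_\alpha)U_\alpha f(\alpha x_i)+O\big(\gamma^{-R}\|f'\|_\infty\big),
\]
where
\[
\mu_\alpha=\sum_{\beta:\ \beta x\in I_i}p_{\alpha\beta}(x)\,e^{-ib\tau_{\alpha\beta}(x)}\,\delta_{g_\beta\bmod q}.
\]
By \eqref{weights} we have $p_{\alpha\beta}(x)\ll p_\alpha(x_i)p_\beta(x)$. Also, distinct $\beta$ correspond to distinct words. Hence $\mu_\alpha$ satisfies \eqref{mixhyp} with $B$ a constant multiple of $p_\alpha(x_i)$. The vectors $U_\alpha f(\alpha x_i)$ lie in $E_q$, and the numbers $p_\alpha(x_i)$ add up to $k$. So for $q>q_0$,
\[
\|L^{2R}f\|_\infty\ll(q^{-c_3}+\gamma^{-R})\|f\|_{C^1}.
\]
To recover the derivative we iterate $R$ more times. By \eqref{LYsup},
\[
\|L^{3R}f\|_{C^1}\ll\|L^{2R}f\|_\infty+\gamma^{-R}\|L^{2R}f\|_{C^1}\ll(q^{-c_3}+\gamma^{-R})\|f\|_{C^1}.
\]
Since $R\asymp\log q$, there are $\rho<1$ and $q_1$ such that $\|L^{3R}\|_{C^1}\le\rho^{3R}$ on $C^1(I;E_q)$ when $q>q_1$. Divide $m$ by $3R$ and use \eqref{LYsup} for the remainder. This gives $\|L^m\|_{C^1}\ll\rho^{m-3R}\ll q^C\rho^m$.
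\end{proof}

\subsection{New subspaces and the proof of Theorem \ref{main}}
Part \eqref{large} is Proposition \ref{largeprop}. For part \eqref{small}, recall that $\Q$ is here closed under taking divisors. Put $Q_0=q_1!$ and let $q\in\Q$ be coprime to $Q_0$. Then every divisor $d>1$ of $q$ lies in $\Q$ and exceeds $q_1$.

For $d\mid q$ let $\Pi_d$ be the orthogonal projection of $\CC^{\Gamma_q}$ onto the functions lifted from $\Gamma_d$. The Chinese remainder theorem gives $\Pi_d\Pi_{d'}=\Pi_{(d,d')}$. It follows that $\CC^{\Gamma_q}\ominus1$ is the orthogonal sum of the lifts of the spaces $E_d$ with $d\mid q$, $d>1$. Lifting commutes with $\pi$ and is a scalar multiple of an isometry, so Lemma \ref{newspace} at level $d$ applies to the lift of $E_d$. A function $f\in C^1(I;\CC^{\Gamma_q}\ominus1)$ has at most $q$ components, each of norm at most $\|f\|_{C^1}$. Therefore
\[
\|L^mf\|_{C^1}\ll q^{C+1}\rho^m\|f\|_{C^1},
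\]
and \eqref{unnormalize} completes the proof. \qed

\section{Expansion in the modular group}\label{secmodular}

We prove Theorem \ref{uncond} by showing that \eqref{VI} also holds for $|b|\le1$, provided that $f$ takes values in $\CC^{\Gamma_q}\ominus1$. This section is independent of Section \ref{secsmall}.

\subsection{Three branches}
The following is \cite[Theorem 1]{BV} for $\SL_2$, with the expander property written in its spectral form.

\begin{thm}[Bourgain--Varj\'u]\label{expander}
Let $S\subset\SL_2(\Z)$ be a finite set that generates a Zariski dense subgroup of $\SL_2$. There are $Q_S\ge1$ and $c_S>0$ such that
\[
\max_{g\in S}|\pi(g)v-v|\ge c_S|v|\qquad\text{whenever }(q,Q_S)=1,\ v\in\CC^{\Gamma_q}\ominus1.
\]
\end{thm}

The next lemma takes the place of Lemma \ref{phases}. Commutators are used to get rid of the phases.

\begin{lemma}\label{three}
There is an integer $Q_0$, and for each $j$ there are branches $\beta_0,\beta_1,\beta_2:I_j\to I_j$ of order $48p_0$, such that
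\[
|v|\ll\max_{i=1,2}\big|z_iU_{\beta_i}^{-1}v-z_0U_{\beta_0}^{-1}v\big|
\]
whenever $(q,Q_0)=1$, $v\in\CC^{\Gamma_q}\ominus1$, and $z_0,z_1,z_2\in\CC$ have modulus one.
\end{lemma}

\begin{proof}
Take branches $\chi_1,\chi_2:I_j\to I_j$ of order $2p_0$ which pass at the halfway stage through $I_1$ and $I_2$ respectively. Then $g_{\chi_1}$ and $g_{\chi_2}$ are distinct words of equal length in the free semigroup $\Gamma$. So $X=g_{\chi_1}^{12}$ and $Y=g_{\chi_2}^{12}$ do not commute. Both lie in the commutator subgroup of $\SL_2(\Z)$, which is free and has index $12$. Two noncommuting elements of a free group freely generate the subgroup they span. Apply this in turn to the pair $X,Y$, to the pair
\[
S_1=YX^{-1},\qquad S_2=Y^2X^{-2},
\]
and to the pair $S=\{S_1S_2S_1^{-1}S_2^{-1},\ S_1^{-1}S_2S_1S_2^{-1}\}$. In the last two cases one sees that the pair does not commute by comparing reduced words. Thus $S$ generates a nonabelian free group. This group is Zariski dense, since proper algebraic subgroups of $\SL_2$ are virtually solvable. Let $Q_0$ be the product over $j$ of the integers $Q_S$.

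Compose $24$ maps from $\{\chi_1,\chi_2\}$ to form each of $\beta_0,\beta_1,\beta_2$, in such a way that $g_{\beta_0}=X^2$, $g_{\beta_1}=YX$ and $g_{\beta_2}=Y^2$. Let $\sigma$ be the maximum in the statement. As $U_{\beta_i}U_{\beta_0}^{-1}=\pi(S_i)$, the unitary operators $W_i=(z_0/z_i)\pi(S_i)$ move $v$ by at most $\sigma$. Scalars cancel in commutators, so for $g\in S$ the operator $\pi(g)$ is a product of four factors $W_i^{\pm1}$. Hence $|\pi(g)v-v|\le4\sigma$, and Theorem \ref{expander} applies.
\end{proof}

\subsection{Proof of Theorem \ref{uncond}}
Let $|b|\le1$, $(q,Q_0)=1$ and $f\in C^1(I;\CC^{\Gamma_q}\ominus1)$. Here $\ell$ is a constant. Take $n\ge\ell+48p_0$ and define $F$, $e_\alpha$ and $V$ as in the proof of Lemma \ref{variance}.

Let $x\in I_j$, and let $\alpha$ be a branch of order $n-48p_0$ on $I_j$. For the branch $\alpha\beta_i$, identity \eqref{solve} reads
\[
U_\alpha f(\alpha\beta_ix)=z_iU_{\beta_i}^{-1}\big(F(x)+e_{\alpha\beta_i}(x)\big),\qquad|z_i|=1,\quad i=0,1,2.
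\]
By \eqref{oscillation} with $E=I_j$, the three left sides differ by $O(\gamma^{-n}f^*(\alpha\beta_0x))$. Lemma \ref{three} with $v=F(x)$ therefore gives
\[
|F(x)|^2\ll\sum_{i=0}^2|e_{\alpha\beta_i}(x)|^2+\gamma^{-2n}f^*(\alpha\beta_0x)^2.
\]
Multiply by $p_\alpha(x)\asymp p_{\alpha\beta_i}(x)$ and sum over $\alpha$, to get
\[
|F(x)|^2\ll V(x)+\gamma^{-2n}M^n\big[(f^*)^2\big](x).
\]
Integrating and using \eqref{loss}, we obtain \eqref{VI}. Since $\bb=1$, Lemma \ref{iteration} gives $\|L^mf\|_{C^1}\ll\rho^m\|f\|_{C^1}$, and \eqref{unnormalize} finishes the proof. \qed

\end{document}
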